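\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\LOGCFL}{\mathsf{LOGCFL}}
\newcommand{\lelog}{\le_{\log}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oP}{\overline{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{Logspace word problems in relatively hyperbolic groups and mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that the word problem of a relatively hyperbolic group reduces in logspace to the word problems of its peripheral subgroups and of any one sufficiently deep Dehn filling with finite peripheral quotients. As our main application, the word problem of a mapping torus $H\rtimes\Z$ of a residually finite hyperbolic group reduces in logspace to that of $H$. Hence it is in logspace whenever $H$ is linear, although $H\rtimes\Z$ need not be linear. The previous general bound was polynomial time, even for free $H$. We also show that groups hyperbolic relative to linear groups have their word problem in $\LOGCFL$. The proof rewrites a word in the kernel of the filling, which is a free product, by means of a geodesic spanning tree.
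\end{abstract}

\section{Introduction}
{\noindent\bf Background.}
Finitely generated linear groups have their word problem in deterministic logarithmic space, \emph{logspace} for short \cite{LZ,Simon}. For hyperbolic groups the problem is in $\mathsf{NC}^2$ \cite{Cai}, and in fact in $\LOGCFL$ \cite{Loh05}. Recall that
\[
\mathsf{logspace}\subseteq\LOGCFL\subseteq\mathsf{NC}^2\subseteq\mathsf{NC}\subseteq\mathsf{P}.
\]
Logspace word problems are preserved by free products \cite{Waack} and by graph products \cite{DK}. We study two constructions which these results do not cover.
\begin{enumerate}
\item {\bf Mapping tori.} Let $H$ be hyperbolic, for example free. Is the word problem of $H\rtimes\Z$ any harder than that of $H$? In particular, is it in logspace, or at least in $\mathsf{NC}$, when $H$ is linear?
\item {\bf Relatively hyperbolic groups.} Do bounds below $\mathsf{P}$ pass from the peripheral subgroups to the whole group?
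\end{enumerate}
Polynomial time for mapping tori was proved by Schleimer \cite{Schl} for free $H$, and by Holt, Lohrey and Schleimer \cite{HLS} for hyperbolic $H$. Both proofs go through the compressed word problem. That problem is $\mathsf{P}$-complete already for free groups \cite{Loh06}, so this route gives no parallel algorithm. If the mapping torus is itself hyperbolic, then it is linear \cite{HaWi,DKM,Agol}, and logspace follows. On linearity in the remaining free-by-cyclic cases see \cite{Button}. To our knowledge the first question has been open even for free $H$.

For relatively hyperbolic groups, Farb \cite{Farb} gave a sequential reduction to the peripheral subgroups. Geometrically finite Kleinian groups and some related groups have length-reducing rewriting algorithms \cite{GS}, which yield $\LOGCFL$. We know of no such bound for arbitrary linear peripheral subgroups.

\medskip
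{\noindent\bf Results.}
We answer the first question for all residually finite $H$: the word problem of $H\rtimes\Z$ reduces in logspace to that of $H$ (Theorem~\ref{thm:torus}). So it is in logspace for every linear hyperbolic group $H$. This cannot be obtained from matrix representations, because some of these mapping tori are not linear (Example~\ref{ex:nonlinear}).

The application rests on a general theorem. The word problem of a relatively hyperbolic group reduces in logspace to the word problems of the peripheral subgroups and of one deep Dehn filling (Theorem~\ref{thm:main}). For residually finite peripheral subgroups this answers the second question at the level of $\LOGCFL$, and it reduces the logspace question to the one for hyperbolic groups (Corollary~\ref{cor:logcfl}). We do not decide whether all hyperbolic groups have their word problem in logspace.

Our algorithm projects the input to the filling and then rewrites it in the kernel. Diekert and Kausch \cite{DK} use such a projection onto a retract to treat certain amalgams, and Lemma~\ref{lem:free} is a special case of their argument. The kernel of a deep filling is known to be a free product of conjugates of the filled subgroups \cite{CL,DGO,Sun}. The existence of this decomposition does not say how to compute in it. Our contribution is an explicit rewriting rule in which each edge of the input path contributes at most one factor, found at a last common ancestor in a geodesic tree. Dehn fillings of free-by-cyclic groups have been used before, to prove conjugacy separability \cite{DHKT}.

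\section{Notation}\label{sec:notation}
{\bf Complexity.}
We write $A\lelog B_1,\dots,B_k$ if $A$ is decided by a composition of finitely many deterministic logspace transducers with oracle access to the $B_i$. This relation is transitive, because the polynomially many possible queries of a transducer can be listed in advance. Logspace is closed under it, and so is $\LOGCFL$ \cite{BCDRT}. The word problem of a finitely generated group $G$ is denoted by $\WP(G)$. For a finitely generated subgroup $H\le G$ we have $\WP(H)\lelog\WP(G)$. If the index is finite, Schreier rewriting gives the converse.

{\noindent\bf Graphs.}
Graphs may have loops and parallel edges. A \emph{circuit} is a non-empty closed walk which repeats no edge and no vertex. Two walks are \emph{homotopic} if they differ by inserting and deleting backtracks. Let $(x|y)_v=\frac12(d(v,x)+d(v,y)-d(x,y))$. A connected graph is \emph{$\delta$-hyperbolic} if all vertices satisfy
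\begin{equation}\label{eq:hyp}
(x|z)_v\ge\min\{(x|y)_v,(y|z)_v\}-\delta .
\end{equation}
We always take $\delta\ge1$ to be an integer.

{\noindent\bf Groups.}
Let $G$ be finitely generated and hyperbolic relative to $P_1,\dots,P_m$, in the sense of \cite{Osin06}. Thus there are a finite set $S$ and a finite set $\cR$ of words over $S^{\pm1}\sqcup P_1\sqcup\dots\sqcup P_m$ such that $G$ is the quotient of
\[
F=F(S)*P_1*\dots*P_m
\]
by the normal closure of $\cR$, and this presentation satisfies a linear isoperimetric inequality. Let $M\ge1$ bound the lengths of the words in $\cR$. Each $P_i$ is finitely generated. We fix a finite symmetric generating set $\Omega_i$ of $P_i$ which contains all letters from $P_i$ that occur in $\cR$. For $p\in P_i$ let $|p|$ be its length over $\Omega_i$.

{\noindent\bf Fillings.}
Normal subgroups $N_i\trianglelefteq P_i$ define the \emph{filling} $\oG=G/\langle\!\langle N_1,\dots,N_m\rangle\!\rangle$. Put $\oP_i=P_i/N_i$; bars denote images. The filling is \emph{peripherally finite} if all $\oP_i$ are finite. It is \emph{$k$-deep} if no $N_i$ contains a non-trivial element of length at most $k$. For $\alpha\in\oP_i$ we fix a shortest preimage $\sigma(\alpha)\in P_i$ and put $|\alpha|=|\sigma(\alpha)|$. In a $2b$-deep filling, $\alpha$ has at most one preimage of length at most $b$.

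We need the Dehn filling theorem with its uniform constant; see also \cite{GM}.

\begin{theorem}[{Osin \cite[Thm.~1.1, Cor.~1.2, Lem.~5.3]{Osin07}}]\label{thm:osin}
There are constants $k_0$ and $C$ such that every $k_0$-deep filling has the following properties. Each $\oP_i$ embeds in $\oG$. Every word of length $\ell$ over $S^{\pm1}\sqcup\bigsqcup_i\oP_i$ which is trivial in $\oG$ is, in $F(S)*\oP_1*\dots*\oP_m$, a product of at most $C\ell$ conjugates of images of words in $\cR^{\pm1}$. In particular, $\oG$ is hyperbolic relative to the $\oP_i$, and it is hyperbolic if all $\oP_i$ are.
\end{theorem}

All fillings below are $k_0$-deep. The \emph{coned-off graph} $X$ of a filling has a \emph{group vertex} for each $g\in\oG$ and a \emph{cone vertex} of type $i$ for each coset $g\oP_i$. It has an edge labeled $s$ from $g$ to $g\bar s$ for each $s\in S$, and one edge between $g$ and $g\oP_i$. The root is $o=1\in\oG$.

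A word, read from a group vertex, defines a walk in $X$. Here a letter $p$ from $P_i$ or $\oP_i$ gives the \emph{passage} $g\to g\oP_i\to g\bar p$, whose \emph{angle} is $\bar p$. Words which are equal in $F(S)*\oP_1*\dots*\oP_m$ give homotopic walks. So a closed walk of length $\ell$ is homotopic to a product of at most $C\ell$ conjugates of \emph{relator walks}, the walks of words in $\cR^{\pm1}$. These have length at most $2M$. By \cite[Thm.~III.H.2.9]{BH}, the graph $X$ is $\delta$-hyperbolic for some $\delta$ which does not depend on the filling.\footnote{For the uniformity, apply that theorem to the one-point union of all the graphs $X$. It satisfies the same isoperimetric inequality.}

\section{Free products and distances}\label{sec:tools}
This section provides the two subroutines of our algorithm.

\begin{lemma}[{cf.~\cite{Waack,DK}}]\label{lem:free}
Let $P$ be finitely generated. The following problem is $\lelog\WP(P)$. The input is a sequence of pairs $(c,p)$, where $c$ is a unary number and $p$ is a word over the generators of $P$. The question is whether their product is trivial in the free product of copies of $P$, where $(c,p)$ stands for $p$ in the $c$-th copy.
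\end{lemma}

\begin{proof}
The map $(c,p)\mapsto t^cpt^{-c}$ embeds this free product in $P*\langle t\rangle$. Consider a word $q_0t^{\varepsilon_1}q_1\cdots t^{\varepsilon_r}q_r$ with $q_j\in P$, and put $g_j=q_0\cdots q_{j-1}$. It equals $\bigl(\prod_j g_jt^{\varepsilon_j}g_j^{-1}\bigr)q_0\cdots q_r$. The kernel of the retraction onto $P$ is free with basis $\{gtg^{-1}\mid g\in P\}$. Let $\nu(j)$ be the least index with $g_{\nu(j)}=g_j$. Then the word is trivial if and only if $q_0\cdots q_r=1$ in $P$ and $\prod_j a^{\nu(j)}b^{\varepsilon_j}a^{-\nu(j)}=1$ in the free group $F(a,b)$. The last test is in logspace \cite{LZ}. \qed
\end{proof}

Now fix a peripherally finite filling, so that $X$ has bounded degree. A walk of length $\ell$ from $o$ is described by $O(\ell)$ bits. With a bounded number of queries to $\WP(\oG)$ we can test whether two such walks end in the same vertex.

Let $\gamma$ be a walk from $o$ of length at most $n$, where $n\ge2$. A vertex at distance $O(\log n)$ from $\gamma$ has a \emph{name} of $O(\log n)$ bits: a position on $\gamma$ and a short walk from there. Distances of size $O(\log n)$ between named vertices are found by exhaustive search. Put $\lambda=\delta\lceil\log_2n\rceil+1$.

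\begin{lemma}\label{lem:dist}
Every geodesic from $o$ to a vertex of $\gamma$ stays within distance $\lambda$ of $\gamma$. The distance from $o$ to the endpoint $y$ of $\gamma$ is computable in logspace with an oracle for $\WP(\oG)$.
\end{lemma}

\begin{proof}
By repeated halving and \eqref{eq:hyp}, every walk $\gamma'$ from $u$ to $v$ of length at most $n$ satisfies
\begin{equation}\label{eq:log}
(u|v)_x\ge d(x,\gamma')-\lambda\qquad\text{for all vertices }x.
\end{equation}
This gives the first claim.

Put $R=\lambda+6\delta$. We construct vertices $x_0=o,x_1,\dots,x_k$ with $(o|y)_{x_j}\le2\delta$. By \eqref{eq:log} they lie within distance $R$ of $\gamma$, so we can find a name for each of them. Let $x=x_j$. If $d(x,y)\le R$, we stop. Otherwise let $z$ be the last vertex of $\gamma$ with $d(x,z)\le R$. Then $d(x,z)=R$, and $(z|y)_x\ge6\delta$ by \eqref{eq:log}. Let $x'=x_{j+1}$ lie at distance $6\delta$ from $x$ on a geodesic to $z$. By \eqref{eq:hyp} we have $(x'|y)_x\ge5\delta$. Hence
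\[
d(x',y)\le d(x,y)-4\delta\quad\text{and}\quad(x|y)_{x'}\le\delta .
\]
From $(o|y)_x\le2\delta$, $(x'|y)_x\ge5\delta$ and \eqref{eq:hyp} we get $(o|x')_x\le3\delta$, that is, $(x|o)_{x'}\ge3\delta$. Since $(x|y)_{x'}\le\delta$, another use of \eqref{eq:hyp} gives $(o|y)_{x'}\le2\delta$. So the invariant holds, and the process stops after at most $n$ steps.

Fix a geodesic from $o$ to $y$, and let $u_j$ be its vertex with $d(u_j,y)=d(x_j,y)$. The $u_j$ occur on it in order. We have $(x_j|o)_y\ge d(x_j,y)-2\delta$ and $(o|u_j)_y=d(x_j,y)$. So \eqref{eq:hyp} yields $d(x_j,u_j)\le6\delta$. Therefore
\[
d(o,y)=\min\Bigl(\sum_{j<k}d(v_j,v_{j+1})+d(v_k,y)\Bigr),
\]
where $v_0=o$ and $v_j$ ranges over the ball of radius $6\delta$ about $x_j$. These balls have bounded size. We evaluate the minimum by dynamic programming while we generate the $x_j$, and this needs only a bounded number of counters. \qed
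\end{proof}

\section{Dehn fillings}\label{sec:fill}
\begin{theorem}\label{thm:main}
Let $G$ be finitely generated and hyperbolic relative to $P_1,\dots,P_m$. There is a constant $k$ such that every peripherally finite $k$-deep filling $\oG$ satisfies
\[
\WP(G)\lelog\WP(\oG),\WP(P_1),\dots,\WP(P_m).
\]
\end{theorem}

Before the proof we record a consequence.

\begin{corollary}\label{cor:logcfl}
Assume that all $P_i$ are residually finite. Then there is a hyperbolic group $Q$ with $\WP(G)\lelog\WP(Q),\WP(P_1),\dots,\WP(P_m)$. If all $\WP(P_i)$ are in $\LOGCFL$, for example if all $P_i$ are linear, then $\WP(G)$ is in $\LOGCFL$.
\end{corollary}

\begin{proof}
Residual finiteness provides peripherally finite fillings of any depth. They are hyperbolic by Theorem~\ref{thm:osin}, so their word problems are in $\LOGCFL$ \cite{Loh05}. Finitely generated linear groups are residually finite. \qed
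\end{proof}

The proof of Theorem~\ref{thm:main} takes the rest of this section and ends with the algorithm.

\subsection{Lifting circuits}
Read a closed walk in $X$ from one of its group vertices. This gives a word in the labels from $S^{\pm1}$ and the angles. A \emph{lift} is obtained by replacing each angle by a preimage in the corresponding $P_i$. We call the walk \emph{$b$-liftable} if it has a lift which is trivial in $G$ and in which all these preimages have length at most $b$. This does not depend on the starting vertex or on the orientation. Relator walks are $1$-liftable.

\begin{lemma}\label{lem:glue}
Let the filling be $bB$-deep. Let $\gamma$ be a circuit which is homotopic to a product of conjugates of $b$-liftable closed walks $\omega_1,\dots,\omega_r$. Assume that together they pass each cone vertex at most $B$ times. Then $\gamma$ is $bB$-liftable.
\end{lemma}

\begin{proof}
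Fix suitable lifts of the $\omega_j$. For a cone vertex $c$ of type $i$ define a graph $\Lambda_c$ on the neighbors of $c$. For each passage $g\to c\to g'$ of some $\omega_j$, it has an edge from $g$ to $g'$, labeled by the chosen preimage of the angle. So $\Lambda_c$ has at most $B$ edges. The label of a circuit in $\Lambda_c$ lies in $N_i$ and has length at most $bB$, hence it is trivial. Thus there is a map $\mu_c$ from the neighbors of $c$ to $P_i$ such that every edge from $g$ to $g'$ has the label $\mu_c(g)^{-1}\mu_c(g')$.

In $X$, give the edge $c\to g$ the value $\mu_c(g)$ and its reverse the inverse value. The other edges have their labels as values. The value in $G$ of a walk is invariant under homotopy. Each $\omega_j$ has value $1$, so $\gamma$ has value $1$.

Suppose that $\gamma$ contains the passage $g\to c\to g'$. It is the only one at $c$. For a component $Z$ of $\Lambda_c$, count the steps from $c$ into $Z$ minus the steps from $Z$ to $c$. This number is zero for each $\omega_j$, hence for $\gamma$. So $g$ and $g'$ lie in the same component. Therefore $\mu_c(g)^{-1}\mu_c(g')$ is a preimage of the angle, of length at most $bB$. \qed
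\end{proof}

Put $L=8\delta+2$, $b=CLM$ and $\theta=bL(L+1)$. These constants do not depend on the filling.

\begin{lemma}\label{lem:triangle}
Let the filling be $\theta$-deep. Let $\gamma$ be a circuit formed by an edge $e$ and two geodesics from a vertex $v$ to the endpoints of $e$. Then $\gamma$ is $\theta$-liftable.
\end{lemma}

\begin{proof}
A circuit of length at most $L$ is homotopic to a product of at most $CL$ conjugates of relator walks, each with at most $M$ passages. By Lemma~\ref{lem:glue} it is $b$-liftable.

Let $a$ be the length of the longer geodesic. We may assume $a\ge1$. For $0\le t<a$ let $p_t$ and $q_t$ be the vertices at distance $t$ from $v$ on the two geodesics. The endpoints $u,u'$ of $e$ satisfy $(u|u')_v\ge a-1$. Two uses of \eqref{eq:hyp} give $(p_t|q_t)_v\ge t-2\delta$, so $d(p_t,q_t)\le4\delta$. Join $p_t$ and $q_t$ by a geodesic $\rho_t$, and put $\rho_a=e$.

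The walks $\rho_t$ and $\rho_{t+1}$, together with at most two edges of $\gamma$, form a closed walk $\omega_t$ of length at most $L$. The circuit $\gamma$ is homotopic to a product of conjugates of the $\omega_t$. A vertex $x$ can lie on $\omega_t$ only if $|d(v,x)-t|\le L/2$, hence for at most $L+1$ values of $t$.

Each $\omega_t$ is in turn homotopic to a product of conjugates of at most $L$ circuits of length at most $L$, which use only vertices of $\omega_t$. All these circuits are $b$-liftable, and together they pass each cone vertex at most $L(L+1)$ times. Apply Lemma~\ref{lem:glue} again. \qed
\end{proof}

\subsection{Rewriting in the kernel}
From now on the filling is $k$-deep, where
\[
k=\max\{k_0,\,(2M+1)(2\theta+1)\}.
\]
Let $T$ be any \emph{geodesic spanning tree} of $X$. This means that each vertex $u\ne o$ is joined in $T$ to a \emph{parent} at distance $d(o,u)-1$ from $o$. An edge $e\notin T$ and the path in $T$ between its endpoints form the \emph{fundamental circuit} of $e$. The \emph{top} of $e$ is the last common ancestor of its endpoints. Fundamental circuits are $\theta$-liftable by Lemma~\ref{lem:triangle}. In particular, all their angles have length at most $\theta$.

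Let $c$ be a cone vertex of type $i$ with parent $g_c$. Its neighbors are the vertices $g_c\alpha$ with $\alpha\in\oP_i$. We give the edge $c\to g_c\alpha$ the label $\sigma(\alpha)$ and its reverse the label $\sigma(\alpha)^{-1}$. Now every oriented edge $e$ has a label $\lab(e)\in G$. Let $h(u)\in G$ be the label of the path in $T$ from $o$ to $u$.

Let $\cK$ be a free product with one factor $N_c$ for each cone vertex $c$. If $c$ has type $i$, then $N_c=\{[c,p]\mid p\in N_i\}$ is a copy of $N_i$. The homomorphism
\[
\ev\colon\cK\to G,\qquad[c,p]\mapsto h(c)\,p\,h(c)^{-1}
\]
is injective on each factor.

For an oriented edge $e$ from $u$ to $u'$ we define $\kappa(e)\in\cK$. If $e\in T$, or if the top of $e$ is a group vertex, then $\kappa(e)=1$. Otherwise the top is a cone vertex $c$. It is not an endpoint of $e$, since there are no parallel edges at $c$. Let $g_c\alpha$ and $g_c\alpha'$ be the children of $c$ in the directions of $u$ and $u'$. We put
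\begin{equation}\label{eq:kappa}
\kappa(e)=\bigl[c,\ \sigma(\alpha)\,\sigma(\alpha^{-1}\alpha')\,\sigma(\alpha')^{-1}\bigr].
\end{equation}
We have $|\alpha^{-1}\alpha'|\le\theta$, and preimages of length at most $\theta$ are unique. Hence reversing $e$ inverts $\kappa(e)$.

\begin{lemma}\label{lem:edge}
Every edge $e$ from $u$ to $u'$ satisfies $\ev(\kappa(e))=h(u)\,\lab(e)\,h(u')^{-1}$.
\end{lemma}

\begin{proof}
This is clear for $e\in T$. Otherwise consider the fundamental circuit, with top $v$. At a cone vertex other than $v$, the circuit uses the edge to the parent, whose label is $1$. So the label of this passage is a shortest preimage of its angle, and hence the unique preimage of length at most $\theta$.

If $v$ is a group vertex, the label of the circuit is therefore trivial by Lemma~\ref{lem:triangle}, as required. If $v=c$ is a cone vertex, the same lemma shows that the part of the circuit from $g_c\alpha$ through $e$ to $g_c\alpha'$ has the label $\sigma(\alpha^{-1}\alpha')$. Read from $c$, the circuit thus has the label $\sigma(\alpha)\sigma(\alpha^{-1}\alpha')\sigma(\alpha')^{-1}$. Conjugation by $h(c)$ gives the claim. \qed
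\end{proof}

Next we define $\tau(x,w)\in\cK$ for a group vertex $x$ and a word $w$ over $S^{\pm1}\sqcup\bigsqcup_iP_i$. For $s\in S^{\pm1}$ let $\tau(x,s)=\kappa(e)$, where $e$ is the edge with label $s$ leaving $x$. For $p\in P_i$ write $c=x\oP_i$ and $x=g_c\alpha$, and let
\begin{equation}\label{eq:tau}
\tau(x,p)=\kappa(x\to c)\ \bigl[c,\ \sigma(\alpha)\,p\,\sigma(\alpha\bar p)^{-1}\bigr]\ \kappa(c\to x\bar p).
\end{equation}
We extend this to words by $\tau(x,ww')=\tau(x,w)\,\tau(x\bar w,w')$.

By construction, $\tau(x,ss^{-1})=1$. For $p,q\in P_i$, the two-letter word $pq$ has the same value as the single letter $pq\in P_i$, and the letter $1\in P_i$ has value $1$. So $\tau(x,w)$ depends only on $x$ and on the element of $F$ represented by $w$. Lemma~\ref{lem:edge} gives
\begin{equation}\label{eq:ev}
\ev(\tau(x,w))=h(x)\,w\,h(x\bar w)^{-1}\quad\text{in }G.
\end{equation}
The key point is that $\tau$ also respects the relators.

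\begin{lemma}\label{lem:relator}
For every group vertex $x$ and every $r\in\cR$ we have $\tau(x,r)=1$.
\end{lemma}

\begin{proof}
Let $\omega$ be the walk of $r$ from $x$. By definition, $\tau(x,r)$ is a product of factors as in \eqref{eq:kappa} and middle factors as in \eqref{eq:tau}. Call a cone vertex $c$ \emph{active} if one of them is a non-trivial element of $N_c$. We show that at most one vertex is active. Then $\tau(x,r)$ lies in a single factor of $\cK$, and it is trivial by \eqref{eq:ev}.

Fix a cone vertex $c$ of type $i$. For $u\ne c$ define $\pi(u)\in\oP_i$ by the condition that the path in $T$ from $c$ to $u$ starts with the edge to $g_c\pi(u)$. So $\pi(u)=1$ unless $u$ is a descendant of $c$. We have two estimates.
\begin{itemize}
\item If an edge joins $u\ne c$ and $u'\ne c$, then $|\pi(u)^{-1}\pi(u')|\le\theta$.
\item If $u=g_c\alpha$ is a neighbor of $c$, then $|\alpha^{-1}\pi(u)|\le\theta$.
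\end{itemize}
Indeed, if the element in question is not $1$, then the edge is not in $T$. Up to inversion, the element is then the angle of the fundamental circuit at $c$.

Suppose that $\omega$ contains a vertex other than $c$ which is not a descendant of $c$. There $\pi$ has the value $1$. Each letter of $r$ changes $\pi$ by a total length of at most $2\theta+1$. So $|\pi(u)|\le D:=M(2\theta+1)$ for all vertices $u\ne c$ of $\omega$. A factor \eqref{eq:kappa} at $c$ therefore has length at most $2D+\theta$. A middle factor in \eqref{eq:tau} at $c$ has length at most $2(D+\theta)+1$. Both bounds are at most $k$. So these elements of $N_i$ are trivial, and $c$ is not active.

Hence an active vertex $c$ is an ancestor of all vertices of $\omega$ other than itself. It is also either a vertex of $\omega$ or the last common ancestor of two vertices of $\omega$. So it is the last common ancestor of all vertices of $\omega$, and this determines it. \qed
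\end{proof}

\begin{proposition}\label{prop:criterion}
A word $w$ is trivial in $G$ if and only if $\bar w=1$ in $\oG$ and $\tau(o,w)=1$ in $\cK$.
\end{proposition}

\begin{proof}
If $w=1$ in $G$, then $w$ is a product in $F$ of conjugates of words in $\cR^{\pm1}$. So $\tau(o,w)=1$ by Lemma~\ref{lem:relator}. The converse follows from \eqref{eq:ev} and $h(o)=1$. \qed
\end{proof}

It remains to compute $\tau(o,w)$ for a suitable tree $T$. Let the filling be peripherally finite.

\medskip
{\noindent\bf The algorithm for the word problem in $G$.}\\
{\bf Input:} A word $w$ over $S^{\pm1}\cup\bigcup_i\Omega_i$. {\bf Question:} Is $w=1$ in $G$?
\begin{enumerate}
\item Reject if $\bar w\ne1$ in $\oG$.
\item Let $\gamma$ be the walk of $w$ from $o$. List the polynomially many vertices within distance $\lambda$ of $\gamma$, each once, and the edges between them. Compute their distances from $o$ by Lemma~\ref{lem:dist}.
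\item For each listed vertex choose as its parent edge the first listed edge which leads closer to $o$, if there is one.
\item Write down $\tau(o,w)$ as a sequence of factors $[c,p]$, using \eqref{eq:kappa} and \eqref{eq:tau}. Here $c$ is given by its position in the list.
\item Accept if and only if this product is trivial. Decide this by Lemma~\ref{lem:free} with $P=P_1\times\dots\times P_m$.
\end{enumerate}

The choices in Step~3 extend to a geodesic spanning tree $T$ of $X$. By Lemma~\ref{lem:dist}, all geodesics from $o$ to vertices of $\gamma$ are contained in the list. So all ancestors of vertices of $\gamma$ are listed, together with their parent edges.

In Step~4, the top of an edge is found by moving two pointers towards the root. The elements $\alpha,\alpha'$ are found by queries to $\WP(\oG)$. Only finitely many elements $p$ can occur, so words for them are stored in a fixed table. Thus every step is a logspace computation with the permitted oracles. Proposition~\ref{prop:criterion} shows that the answer is correct. This proves Theorem~\ref{thm:main}.

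\section{Mapping tori}\label{sec:tori}
\begin{theorem}\label{thm:torus}
Let $H$ be a residually finite hyperbolic group and $\varphi$ an automorphism of $H$. Then $\WP(H\rtimes_\varphi\Z)\lelog\WP(H)$.
\end{theorem}

Together with \cite{LZ,Simon,Loh05} this gives the following bounds.

\begin{corollary}\label{cor:torus}
Every mapping torus of a linear hyperbolic group has its word problem in logspace. In particular, this holds for every free-by-cyclic group $F_n\rtimes\Z$. Every mapping torus of a residually finite hyperbolic group has its word problem in $\LOGCFL$.
\end{corollary}

\begin{example}\label{ex:nonlinear}
The first assertion covers non-linear groups. Like the examples in \cite{CST}, ours comes from superrigidity. Let $\Gamma$ be a torsion-free cocompact lattice in $\mathrm{Sp}(2,1)$ and $1\ne g\in\Gamma$. The group $H=\Gamma*\langle a\rangle$ is hyperbolic and linear \cite{Wehr}. Let $\varphi$ fix $\Gamma$ and send $a$ to $ag$. In the mapping torus, the stable letter $t$ centralizes $\Gamma$ and is conjugate to $gt$.

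Take a finite-dimensional representation over an algebraically closed field, and triangularize $t$ and $g$ simultaneously. Modulo torsion, their diagonal entries generate a lattice $\Z^r$. Let $x_j$ and $y_j$ be the images in $\Z^r$ of the entries of $t$ and of $g$. As $\Gamma$ has finite abelianization, the $y_j$ sum to zero on each generalized eigenspace of $t$. So $\sum_j\langle x_j,y_j\rangle=0$. Conjugacy gives $\sum_j\|x_j+y_j\|^2=\sum_j\|x_j\|^2$. Hence all $y_j$ vanish, and the eigenvalues of $g$ are roots of unity.

In positive characteristic this means that $g$ has an image of finite order. In characteristic zero the same holds, because superrigidity (see \cite{CST}) makes the image of $g$ diagonalizable. So no representation is faithful.
\end{example}

We now prove Theorem~\ref{thm:torus}. A hyperbolic group has finitely many conjugacy classes of torsion elements. So $H$ has a torsion-free characteristic subgroup $H_0$ of finite index, and $H_0\rtimes\Z$ has finite index in $H\rtimes\Z$. Thus we may assume that $H$ is torsion-free. Let $G=H\rtimes_\varphi\Z$. We use three known results, in which ``special'' means compact special. Virtually special groups are linear \cite{HagW}.
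\begin{enumerate}
\item[(A)] \cite[Thms.~1.1, 1.2, 3.2]{DaKr} There is a finite malnormal family $\mathcal A$ of quasiconvex subgroups of $H$, whose conjugacy classes are permuted by $\varphi$, with the following property. For representatives $H_1,\dots,H_m$ of the orbits, $G$ is hyperbolic relative to the suspensions $P_i=H_i\rtimes\langle t_i\rangle$. For $h\in H_i$, the length of $t_i^eht_i^{-e}$ is bounded by a polynomial in $e\ge0$.\footnote{For the last clause, apply \cite[Thm.~3.2]{DaKr} to conjugation by $t_i$. It has the same polynomially growing conjugacy classes as $\varphi$.}
\item[(B)] \cite{DKM,Agol} If $A$ and $A\rtimes\Z$ are both hyperbolic, then $A\rtimes\Z$ is virtually special. Here $A$ may have torsion.
\item[(C)] \cite{Wise}, \cite[Cor.~2.8]{AGM} Let $Q$ be hyperbolic, virtually special, and hyperbolic relative to $Q_1,\dots,Q_m$. There are finite-index subgroups $\dot Q_i\trianglelefteq Q_i$ such that every peripherally finite filling by subgroups of the $\dot Q_i$ is virtually special.
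\end{enumerate}

We first treat the peripheral subgroups. The case distinction in the next proof is the usual one for polynomially growing automorphisms; compare \cite{BFW}.

\begin{lemma}\label{lem:poly}
Let $A$ be torsion-free hyperbolic, and let $\psi$ be an automorphism under which all conjugacy classes grow at most polynomially. Then $\WP(A\rtimes_\psi\Z)\lelog\WP(A)$.
\end{lemma}

\begin{proof}
Call $\psi$ \emph{printable} if, for each fixed $a\in A$, a word for $\psi^e(a)$ can be output in logspace from the unary number $e\ge0$. It suffices to prove this property. Indeed, let $tat^{-1}=\psi(a)$, and consider a word of length $n$ whose letters from $A$ are $a_1,a_2,\dots$. Let $e_j$ be the exponent sum of $t$ before $a_j$. The word is trivial if and only if its total exponent sum in $t$ is zero and $\prod_j\psi^{n+e_j}(a_j)=1$ in $A$.

If a positive power of $\psi$ is printable, then so is $\psi$. If $\psi$ is printable, then so is $a\mapsto g\psi(a)g^{-1}$, because its $e$-th power is $\psi^e$ followed by conjugation with $g\psi(g)\cdots\psi^{e-1}(g)$. So we may pass to powers and compose with inner automorphisms. We use induction on the rank of $A$. If $A$ is cyclic, then $\psi^2=\mathrm{id}$.

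Suppose that $A$ is one-ended. By \cite[Sect.~2.4.2]{DaKr}, a power of $\psi$ preserves a splitting of $A$ and acts on each vertex group, up to conjugation, either trivially or as a pseudo-Anosov map. The second case forces exponential growth \cite[Sect.~3.3.1]{DaKr}, so it does not occur. After passing to a further power, $A\rtimes\langle t\rangle$ acts on the Bass--Serre tree in the following way. Each edge is fixed by an element of $At$. Each vertex $v$ is fixed by some $t_v\in At$ which centralizes the stabilizer $A_v$.

For adjacent vertices $v,v'$, write an element of $At$ fixing their edge as $t_vu=t_{v'}u'$ with $u\in A_v$ and $u'\in A_{v'}$. Then $t_{v'}^{\,e}=t_v^{\,e}u^eu'^{-e}$ for all $e\in\Z$. Given $a\notin A_v$, apply this along the path from $v$ to $av$, with the choice $t_{av}=at_va^{-1}$. We obtain
\[
t_v^{\,e}\,a\,t_v^{-e}=u_1^{-e}{u_1'}^{e}\cdots u_r^{-e}{u_r'}^{e}\,a ,
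\]
where the $u_j,u_j'$ do not depend on $e$. Elements of $A_v$ commute with $t_v$. So $\psi$ is printable.

Finally, suppose that $A$ is freely decomposable. A power of $\psi$ is fully irreducible relative to some proper free factor system. Unless this system comes from a decomposition $A=B*B'$ or $A=B*\langle s\rangle$, that power has an expanding irreducible train track representative, and some conjugacy class grows exponentially; see \cite{FM} and \cite[Sects.~2--4]{DKM}. In the two remaining cases we may square and compose with an inner automorphism. Then $\psi(B)=B$, and either $\psi(B')=B'$ or $\psi(s)=sb$ with $b\in B$.

The factors are retracts of $A$ of smaller rank. So they are hyperbolic, the growth hypothesis passes to them, and the restrictions of $\psi$ are printable by induction. In the last case we also use $\psi^e(s)=s\,b\,\psi(b)\cdots\psi^{e-1}(b)$. \qed
\end{proof}

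\begin{lemma}\label{lem:linear}
For every $k$, the group $G$ has a peripherally finite $k$-deep filling which is linear.
\end{lemma}

\begin{proof}
The group $H$ is hyperbolic relative to $\mathcal A$ \cite[Thm.~7.11]{Bow}. Choose characteristic subgroups $H_i'\le H_i$ of finite index. They are normal in $P_i$. Let $K\le H$ be their normal closure in $G$. Each member of $\mathcal A$ is conjugate in $G$ to some $H_i$, and $K$ is the normal closure in $H$ of the corresponding conjugates of the $H_i'$. So $H/K$ is a peripherally finite filling of $H$, and $Q=G/K=(H/K)\rtimes\Z$ is a filling of $G$.

The $H_i$ are finitely generated and residually finite. So we can choose the $H_i'$ such that Theorem~\ref{thm:osin} applies to both fillings and the second one is $k$-deep. Then $H/K$ is hyperbolic. The group $Q$ is hyperbolic relative to the virtually cyclic groups $Q_i=P_i/H_i'$, so it is hyperbolic, too. By (B) it is virtually special.

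Let $\dot Q_i$ be as in (C). The non-trivial elements of $P_i$ of length at most $k$ have non-trivial images in the residually finite group $Q_i$. Choose a finite-index normal subgroup of $Q_i$ inside $\dot Q_i$ which avoids these images, and let $N_i$ be its preimage in $P_i$. The $N_i$ define a peripherally finite $k$-deep filling of $G$. It is also a filling of $Q$, so it is virtually special by (C), and hence linear. \qed
\end{proof}

Take $k$ from Theorem~\ref{thm:main} and the filling $\oG$ from Lemma~\ref{lem:linear}. Then $\WP(\oG)$ is in logspace. The quasiconvex subgroups $H_i$ are hyperbolic and undistorted, so (A) and Lemma~\ref{lem:poly} give
\[
\WP(P_i)\lelog\WP(H_i)\lelog\WP(H).
\]
Theorem~\ref{thm:main} now yields $\WP(G)\lelog\WP(H)$. This proves Theorem~\ref{thm:torus}.

\section{Conclusion}
Logspace word problems lift through deep Dehn fillings. As a result, forming a mapping torus of a residually finite hyperbolic group does not make the word problem harder, up to logspace reductions. Matrices are needed only for one quotient and for the free group of rank two.

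Residual finiteness is used to find peripherally finite fillings and to remove torsion. It is a real restriction, since hyperbolic groups which are not residually finite have recently been constructed \cite{OAI}. We do not know whether Theorem~\ref{thm:torus} holds for them. Our argument also leaves open mapping tori of non-surjective endomorphisms of free groups.

The main remaining question is whether every hyperbolic group has its word problem in logspace. By Corollary~\ref{cor:logcfl}, a positive answer would extend to all groups which are hyperbolic relative to residually finite groups with word problems in logspace.

\end{document}
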